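\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\V}{{\mathbb V}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Mtil}{\widetilde{\mathcal M}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\IC}{{\mathcal I\mathcal C}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Symp}{\operatorname{Sp}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\Gr}{\operatorname{Gr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremvoid}{Theorem}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\numberwithin{equation}{section}

\begin{document}
\addtocounter{section}{-1}

\title[Intersection Cohomology of the Satake Compactification]
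{The Growth of the Intersection Cohomology of the Satake
Compactification of the Moduli Space of Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Mtil_g$ be the Satake compactification of the moduli space of
genus $g$ curves. We show that its intersection cohomology does not
stabilize, and we find the sharp bound on its growth. With
coefficients in a fixed symplectic local system, the $k$-th
intersection Betti number is $O(g^{\lfloor (k-1)/3\rfloor})$, and for
each $k\ge 4$ this order is attained by a tensor power of the standard
local system. With constant coefficients the Betti numbers are
unbounded in every even degree $k\ge 4$, and the fourth one equals
$\lceil g/2\rceil+1$ for large $g$. The proofs rest on a computation of
the local intersection cohomology of the Jacobian locus at a general
product of Jacobians.
\end{abstract}

\maketitle

\section{Introduction}
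\label{sec:intro}

Let $\M_g$ be the moduli space of smooth complex projective curves of
genus $g$, and let $\A_g$ be the moduli space of principally polarized
abelian varieties. By taking Jacobians one can view $\M_g$ as a subset
of the Satake compactification of $\A_g$. We write $\Mtil_g$ for its
closure there. This is a singular projective variety, so it is natural
to study its intersection cohomology.

The first cohomology groups of the curves form an orbifold local system
$\HH$ over $\M_g$. A partition $\lambda$ of $a$ determines an
irreducible representation of $\Symp_{2g}$ for all $g\ge a$, and hence a
direct summand $\V(\lambda)$ of $\HH^{\otimes a}$.

The groups $H^k(\M_g;\V(\lambda))$ do not depend on $g$ once $g$ is
large \cite{harer}, \cite{looijenga}. The same holds for the
intersection cohomology of the Satake compactification of $\A_g$ (see
the survey \cite{hulek:tommasi}). In this article we ask whether
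$IH^k(\Mtil_g;\V(\lambda))$ stabilizes too, and if it does not, how fast
it can grow. We write $u(g)\asymp v(g)$ if $u/v$ stays between two
positive constants for large $g$. Our main result is

\begin{theoremvoid}
(cf. Th.~\ref{thm:main}) Let $k\ge 1$ and $m=\lfloor (k-1)/3\rfloor$.
For every partition $\lambda$,
$$
\dim IH^k(\Mtil_g;\V(\lambda))=O(g^m).
$$
If $k\ge 4$, $a\ge m+4$ and $a\equiv k \pmod 2$, then
$\dim IH^k(\Mtil_g;\HH^{\otimes a})\asymp g^m$.
\end{theoremvoid}

In particular, the $k$-th intersection Betti numbers are bounded for
every $\lambda$ if and only if $k\le 3$. Stability already fails with
constant coefficients.

\begin{theoremvoid}
(cf. Cor.~\ref{cor:constant}, Th.~\ref{thm:four}) For every even
$k\ge 4$ the dimension of $IH^k(\Mtil_g;\Q)$ tends to infinity with $g$.
It equals $\lceil g/2\rceil+1$ when $k=4$ and $g$ is large. It has order
$g$ when $k=6$, and order $g^2$ when $k=8$.
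\end{theoremvoid}

We do not determine the order of growth for each individual $\lambda$.
For constant coefficients and even $k\ge 10$ we obtain only a lower
bound of order $g^{\max(2,\lfloor k/6\rfloor)}$, together with the upper
bound above.

Kabanov proved in \cite{kabanov} that $IH^k(\Mtil_g;\V(\lambda))$ is
isomorphic to $H^k(\M_g;\V(\lambda))$ when $k\le 2$ and $g\ge 6$, which
gives stability in these degrees. We know of no earlier results in
higher degrees. Much more is known about $\A_g$. Grushevsky and Hulek
\cite{grushevsky:hulek} used the decomposition theorem to compute the
intersection cohomology of its Satake compactification for $g\le 4$, and
automorphic methods go much further \cite{hulek:tommasi}, \cite{cpt}.
Stability questions for its toroidal compactifications are studied in
\cite{ght}. On the side of curves, Reinecke \cite{reinecke} found the
largest fiber dimension and the defect of semismallness of the Torelli
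morphism. Zhang \cite{zhang} and Zhjeqi \cite{zhjeqi} recently studied
the decomposition theorem for the morphisms which forget marked points.

The lower bounds above come from the following local result.

\begin{theoremvoid}
(cf. Th.~\ref{thm:local}, Th.~\ref{thm:top}) Let $m\ge 1$, and let
$x\in\Mtil_g$ be the product of the Jacobians of pairwise
non-isomorphic curves $C_0,\dots,C_m$ without non-trivial
automorphisms, whose genera add up to $g$. Then the local intersection
cohomology of $\Mtil_g$ at $x$ is pure, and it is given by an explicit
recursion. It vanishes in degrees $\ge 3m$, and in degree $3m-1$ it
contains $H^1(C_0)\otimes\dots\otimes H^1(C_m)$.
\end{theoremvoid}

The proof of the first theorem has three steps. In the first step
(Section \ref{sec:strata}) we count strata. There are on the order of
$g^m$ strata which consist of products of $m+1$ Jacobians of large
genus. They have codimension $3m$, so they can contribute only in
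degrees $\ge 3m+1$. This gives the upper bound. We also show that the
contributions of these strata do not cancel one another.

It remains to see that they do contribute in degree $3m+1$. The second
step (Section \ref{sec:fibers}) concerns the fibers of the morphism from
the Deligne--Mumford compactification to $\Mtil_g$. These fibers are
reducible when $m\ge 2$, but their cohomology turns out to be pure, and
so it can be computed by a sum over trees.

In the third step (Section \ref{sec:local}) the decomposition theorem
turns this sum into a recursion for the local intersection cohomology.
We solve the recursion in closed form on the level of leading terms.
The solution is non-zero in degree $3m-1$, which is dual to degree
$3m+1$.

\section{Basic facts about the cohomology of the moduli space}
\label{sec:basic}

In this section we collect the results on stable cohomology and on
intersection cohomology that we use. Cohomology has rational
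coefficients unless stated otherwise, so we do not distinguish between
the cohomology of a moduli stack and that of its coarse space.

Let $\M_{g,n}$ be the moduli space of smooth curves with $n$ marked
points, and $\Mbar_{g,n}$ its Deligne--Mumford compactification. By
\cite{harer}, \cite{looijenga} and \cite{madsen:weiss}, for each $j$
there is an $N(j)$ such that the map
\begin{equation}
\label{stable}
\Q[\kappa_1,\kappa_2,\dots,\psi_1,\dots,\psi_n]\to H^\bullet(\M_{g,n})
\end{equation}
is an isomorphism in degrees $\le j$ for all $g\ge N(j)$ and all
$n\ge 0$. Here $\kappa_i$ has degree $2i$ and $\psi_i$ has degree $2$.
In this range the cohomology vanishes in odd degrees, and its mixed
Hodge structure is pure.

\begin{lemma}
\label{lem:parity}
If $j+a$ is odd, then $H^j(\M_g;\HH^{\otimes a})=0$ for large $g$.
\end{lemma}

\begin{proof}
This group is a summand of $H^{j+a}$ of the $a$-th fiber power of the
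universal curve. The diagonals stratify this fiber power by spaces
$\M_{g,n}$ with $n\le a$. The Gysin sequences and \eqref{stable} show
that it has no cohomology in a given odd degree when $g$ is large.
\end{proof}

We also need the following consequence of Johnson's work
\cite{johnson}, \cite{hain}: if $g\ge 3$, then $H^1(\M_g;\HH)=0$ and
$H^1(\M_g;\HH^{\otimes 3})\ne 0$.

\begin{notation}
Let $Y$ be an irreducible variety, and let $\V$ be a generically defined
local system on $Y$ which underlies a polarizable variation of Hodge
structure of weight $a$. We normalize the intersection complex
$\IC(Y;\V)$ so that generically it is $\V$ in degree $0$. For a locally
closed subvariety $i:S\to Y$ we put
$$
IH^k_S(\V)=H^k(S;i^!\IC(Y;\V)).
$$
\end{notation}

If $S'$ is closed in $S$, then there is an exact sequence of mixed Hodge
structures
\begin{equation}
\label{les}
\cdots\to IH^k_{S'}(\V)\to IH^k_S(\V)\to IH^k_{S-S'}(\V)\to
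IH^{k+1}_{S'}(\V)\to\cdots
\end{equation}
We use two standard properties of these groups \cite{bbd},
\cite{saito}.
\begin{enumerate}
\item[(A)] If $S$ has codimension $c>0$, then $IH^k_S(\V)=0$ for
$k\le c$.
\item[(B)] The weights of $IH^k_S(\V)$ are at least $k+a$. Consequently
the restriction $IH^k_S(\V)\to IH^k_{S-S'}(\V)$ is surjective whenever
its target is pure of weight $k+a$.
\end{enumerate}
We also use the decomposition theorem from the same references. It says
that if $f:X\to Y$ is projective and $X$ has only finite quotient
singularities, then $Rf_*\Q$ is a direct sum of shifted intersection
complexes of semisimple local systems on subvarieties of $Y$, in a way
compatible with Hodge structures.

\section{Strata of the Satake compactification}
\label{sec:strata}

In this section we bound the intersection cohomology of $\Mtil_g$ from
above and from below in terms of its strata.

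There is a birational morphism $\alpha:\Mbar_g\to\Mtil_g$ which assigns
to a stable curve the Jacobian of its normalization \cite{knudsen}. Thus
a point of $\Mtil_g$ is a product of Jacobians of smooth curves of
positive genus, whose genera add up to at most $g$. These curves are
determined by the point, by Torelli's theorem and the uniqueness of the
decomposition of a principally polarized abelian variety into
indecomposable factors.

The points with a given unordered list of genera $(g_1,\dots,g_r)$ form
a {\it stratum} $S$. It is homeomorphic to a finite quotient of
$\M_{g_1}\times\dots\times\M_{g_r}$, where $\M_1$ means $\M_{1,1}$, and
its closure is a union of strata. Suppose that $e$ of the genera are
equal to $1$, that $s$ of them are at least $2$, and that
$l=g-\sum g_i$. Then
\begin{equation}
\label{codim}
\codim S=3(s-1)+2e+3l.
\end{equation}
We call $S$ {\it $N$-large} if $l=0$ and all $g_i\ge N$.

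\begin{lemma}
\label{lem:strata}
Fix $k$ and $a$, and let $\V=\HH^{\otimes a}$. There are constants $K$
and $N$ with the following properties for all $g\ge 3$.
\begin{enumerate}
\item Every stratum $S$ satisfies $\dim IH^k_S(\V)\le K$.
\item If $S$ is $N$-large and $j\le k+1$, then $IH^j_S(\V)$ is pure of
weight $j+a$, and it is zero when $j+a$ is odd.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta$ be the composition $\Mbar_{g,a}\to\Mbar_g\to\Mtil_g$. Its
fiber over a general curve $C$ is a smooth projective variety with a
birational morphism to $C^a$. So $\V$ is generically a summand of
$R^a\beta_*\Q$, and $\IC(\Mtil_g;\V)[-a]$ is a summand of $R\beta_*\Q$.
Therefore $IH^j_S(\V)$ is a summand of the cohomology with supports
$H^{j+a}_{\beta^{-1}(S)}(\Mbar_{g,a})$.

The set $\beta^{-1}(S)$ is the union of the loci $\M_\Gamma$ of curves
with dual graph $\Gamma$, where $\Gamma$ runs over the stable graphs
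whose vertices of positive genus have genera $g_1,\dots,g_r$. Let
$e(\Gamma)$ be the number of edges. The Gysin isomorphisms give
$$
\dim IH^k_S(\V)\le\sum_\Gamma\dim H^{k+a-2e(\Gamma)}(\M_\Gamma).
$$
Only graphs with at most $(k+a)/2$ edges contribute. Since the genera are
prescribed, the number of such graphs is bounded in terms of $k$ and
$a$. Each $\M_\Gamma$ is a finite quotient of a product of boundedly
many spaces $\M_{h,n}$ with bounded $n$. By \eqref{stable}, their Betti
numbers in degrees $\le k+a$ are bounded independently of $h$. This
proves (1).

If $l=0$, then all these graphs are trees, and we use a coarser
decomposition. Let $\Gamma$ be one of these trees in which no edge joins
two vertices of genus zero. Let $\M'_\Gamma$ be the locus of curves
whose dual graph becomes $\Gamma$ after contracting all edges that join
two vertices of genus zero. This is a smooth locally closed substack of
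codimension $e(\Gamma)$, namely
$$
\M'_\Gamma=\Big(\prod_{i=1}^r\M_{g_i,n_i}\times
\prod_{v\text{ of genus }0}\Mbar_{0,n_v}\Big)\Big/\Aut\Gamma .
$$
Inside $\beta^{-1}(S)$, the boundary of $\M'_\Gamma$ lies in loci with a
smaller value of $\sum n_i$. So $H^{j+a}_{\beta^{-1}(S)}(\Mbar_{g,a})$
is an iterated extension of subquotients of the groups
$H^{j+a-2e(\Gamma)}(\M'_\Gamma)(-e(\Gamma))$. The cohomology of
$\Mbar_{0,n}$ is pure and vanishes in odd degrees \cite{keel}. Hence (2)
follows from \eqref{stable}, with $N=N(k+a+1)$.
\end{proof}

\begin{corollary}
\label{cor:sum}
Let $\V$ and $N$ be as in the lemma, and suppose that $k+a$ is even.
Then
$$
\dim IH^k(\Mtil_g;\V)\ \ge\sum_{S\ N\text{-large}}\dim IH^k_S(\V).
$$
\end{corollary}

\begin{proof}
Smoothing nodes of a curve of compact type merges its components. Hence
the union $W$ of the $N$-large strata is open. We build $W$ by adding
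strata in the order of increasing codimension. The groups
$IH^{k\pm1}_S(\V)$ vanish, so \eqref{les} shows that $IH^k(W;\V)$ is an
iterated extension of all the groups $IH^k_S(\V)$. In particular it is
pure of weight $k+a$. By (B) it is a quotient of $IH^k(\Mtil_g;\V)$.
\end{proof}

\section{Fibers of the Torelli morphism}
\label{sec:fibers}

In this section we compute the cohomology of the fiber of $\alpha$ over
a general product of Jacobians.

\begin{notation}
Let $U_g\subset\Mtil_g$ consist of the products
$x=\prod_{i\in I}J(C_i)$ of total dimension $g$, where the $C_i$ are
pairwise non-isomorphic and have no non-trivial automorphisms. We take
$I=\{0,\dots,m\}$, and write $g_i$ for the genus of $C_i$ and $H_i$ for
$H^1(C_i)$. We put $G=\prod_{i\in I}\Symp(H_i)$, $F=\alpha^{-1}(x)$, and
$S^\circ=S\cap U_g$, where $S$ is the stratum of $x$.
\end{notation}

Note that all $g_i\ge 3$, so $S$ has codimension $3m$. The points of $F$
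are the stable curves of compact type whose components of positive genus
are the $C_i$. Consider the connected subcurves of such a curve which
have positive genus. Their stabilizations have no non-trivial
automorphisms, and disjoint subcurves have non-isomorphic
stabilizations. Both properties persist under small deformations, so
$U_g$ is open.

Ordering the factors gives a finite unramified cover of $S^\circ$ by an
open subset of $\prod\M_{g_i}$. The complement of this subset has
codimension at least $\min g_i-2$. We call a local system on $S^\circ$
{\it symplectic} if its pull-back to this cover comes from an algebraic
representation of $G$. The monodromy is Zariski dense in $G$, so
summands of symplectic local systems are symplectic.

\begin{lemma}
\label{lem:pure}
The fiber $F$ is connected, and $H^q(F)$ is pure of weight $q$ for all
$q$.
\end{lemma}

\begin{proof}
Call a variety {\it pure} if each group $H^q_c$ is pure of weight $q$.
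Products of pure varieties are pure. A variety with a pure closed
subvariety whose complement is pure is itself pure. We shall cut $F$
into pure pieces.

For a curve $C$ let $\rho:C[n]\to C^n$ be the Fulton--MacPherson
compactification of the configuration space \cite{fulton:macpherson}.
It parameterizes stable $n$-pointed curves which consist of $C$ and some
rational trees. Put
$$
Y_n(C)=\{(o,\xi)\in C\times C[n]:\ o\text{ is not a coordinate of }
\rho(\xi)\}.
$$
We claim that $Y_n(C)$ is pure. Over each open diagonal stratum of $C^n$
the morphism $\rho$ is a trivial bundle whose fiber is a product of
spaces $\Mbar_{0,b}$. The closed diagonals $\Delta$ are smooth. So by
the decomposition theorem $R\rho_*\Q$ is a sum of complexes
$\Q_\Delta(-j)[-2j]$. By base change it suffices to prove that
$$
\{(o,p_1,\dots,p_r)\in C^{r+1}:\ p_1,\dots,p_r\ne o\}
$$
is pure for every $r$. Project this variety to the coordinate $o$. The
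group $H^q_c(C-\{o\})$ is zero for $q=0$, and equals $H^q(C)$ for $q>0$.
Thus the higher direct images with compact supports are constant, and
the $q$-th one is pure of weight $q$. The Leray spectral sequence proves
the claim. It also shows that $H^0_c(Y_n(C))=0$ for $n>0$.

For a curve in $F$ and $i\ne j$, let $q_{ij}\in C_i$ be the node through
which the path from $C_i$ to $C_j$ leaves $C_i$. The map
$q_{ij}:F\to C_i$ is continuous. Indeed, $F$ is covered by the images of
finitely many gluing maps from products of spaces $C_h[n]$, and on each
product $q_{ij}$ is a projection.

Call $i$ an {\it ancestor} of $j\ne i$ if $C_i$ lies on the path from
$C_0$ to $C_j$. This is the ancestor relation of a tree $T$ with vertex
set $I$ and root $0$. Let $F_T\subset F$ be the set of curves with a
given $T$. For distinct $i,j\ne0$, the vertex $i$ is an ancestor of $j$
if and only if $q_{ij}\ne q_{i0}$, which is an open condition. Hence the
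number of ancestor pairs filters $F$ by closed subsets, and each layer
is a disjoint union of open and closed sets $F_T$.

Each maximal connected rational subcurve has exactly one neighbor $C_i$
in the direction of the root. We assign the subcurve to this $C_i$, and
cut the curve at the nodes $q_{j0}$, $j\ne 0$. This identifies
$$
F_T=C_0[n_0]\times\prod_{i\ne0}Y_{n_i}(C_i),
$$
where $n_i$ is the number of children of $i$, and the point $o$ on $C_i$
is $q_{i0}$. So each $F_T$ is pure, and therefore $F$ is pure. Only the
tree with $n_0=m$ has $H^0_c(F_T)\ne0$, so $F$ is connected.
\end{proof}

\begin{remark}
The decomposition by rooted trees is an algebraic version of one that
appears in Griffin's work on spaces of cacti and the homology of
automorphism groups of free products \cite{griffin}.
\end{remark}

\begin{notation}
The {\it class} of a graded representation $W^\bullet$ of $G$ is
$\sum[W^q]\tau^q\in R(G)[\tau]$, where $R(G)$ is the representation
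ring. Put $a_i=[H_i]\tau$ and $t=\tau^2$. These elements are
algebraically independent, as one sees from characters. A monomial of
degree $n$ in the $a_i$ and degree $c$ in $t$ has {\it cohomological
degree} $n+2c$ and {\it total degree} $n+c$.
\end{notation}

Let $(b)_n=b(b-1)\cdots(b-n+1)$. Define
\begin{equation}
\label{fiber}
F_I=\sum_\Gamma\ \prod_{i\in I}(1+a_i+t)_{n_i}
\prod_{v\notin I}(t-2)_{n_v-3}.
\end{equation}
Here $\Gamma$ runs over the trees whose vertices are the elements of $I$
together with any number of unlabelled vertices $v$ of valence at least
$3$, and $n_i$, $n_v$ are the valences.

\begin{lemma}
\label{lem:fiber}
The sheaves $R^q\alpha_*\Q$ are symplectic local systems on $S^\circ$,
and the class of $H^\bullet(F)$ is $F_I$. The polynomial $F_I$ has total
degree $2m$, and its homogeneous part of that degree is
$$
f_I=\sum_T\prod_{i\in I}(a_i+t)^{n_i},
$$
where $T$ runs over the trees with vertex set $I$.
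\end{lemma}

\begin{proof}
Decompose the fibers by dual graph. The piece which belongs to $\Gamma$
is the product of the configuration spaces of $n_i$ points on $C_i$ and
of the spaces $\M_{0,n_v}$. As the curves vary, its compactly supported
cohomology forms local systems whose weight graded quotients are
symplectic. Hence $R^q\alpha_*\Q$ is a local system with symplectic
composition factors. By Lemma \ref{lem:pure} it underlies a pure
polarizable variation of Hodge structure, so it is semisimple.

The expression $\sum(-1)^q[\Gr^W_wH^q_c](-\tau)^w$ is additive and
multiplicative. It equals $1+a_i+t$ for $C_i$. By inclusion and
exclusion over the diagonals it equals $(1+a_i+t)_n$ for the
configuration space, and it equals $(t-2)_{n-3}$ for $\M_{0,n}$. For $F$
it is the class of $H^\bullet(F)$, by purity. Finally, a tree with $r$
unlabelled vertices has $m+r$ edges, so its term in \eqref{fiber} has
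total degree $2(m+r)-3r=2m-r$.
\end{proof}

\section{Local intersection cohomology}
\label{sec:local}

In this section we compute the stalks of $\IC=\IC(\Mtil_g;\Q)$ on $U_g$.
By Lemma \ref{lem:fiber} the decomposition theorem over $U_g$ takes the
form
\begin{equation}
\label{decomp}
R\alpha_*\Q\cong\bigoplus_S\bigoplus_q\IC(\overline S;\LL^q_S)[-q],
\end{equation}
where $\LL^q_S$ is a symplectic local system on $S^\circ$. The open
stratum contributes exactly $\IC$. So the stalks of $\IC$ are summands
of $H^\bullet(F)$, and they are pure by Lemma \ref{lem:pure}.

Let $x$ and $S$ be as in Section \ref{sec:fibers}. Denote by $P_I$ the
class of the stalk $\calH^\bullet(\IC)_x$, and by $M_I$ the class of
$(\LL^\bullet_S)_x$. If $m=0$, both are equal to $1$. If $m\ge1$, then
the support condition for $\IC$ and Verdier duality give the following.
\begin{enumerate}
\item[(i)] $P_I$ has only terms of cohomological degree less than $3m$.
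\item[(ii)] The coefficients of $\tau^{3m+j}$ and $\tau^{3m-j}$ in $M_I$
are equal for all $j$.
\end{enumerate}
In (ii) we use that all representations of $G$ are self-dual.

\begin{theorem}
\label{thm:local}
The classes $P_I$ and $M_I$ are polynomials in the $a_i$ and $t$ which
depend only on $m$, are symmetric in the $a_i$, and have total degree at
most $2m$. They are determined by {\rm (i)}, {\rm (ii)} and the
recursion
\begin{equation}
\label{recursion}
F_I=\sum_\pi M_\pi\big((a_B)_{B\in\pi},t\big)\prod_{B\in\pi}P_B,
\qquad a_B=\sum_{i\in B}a_i,
\end{equation}
where $\pi$ runs over the partitions of the set $I$.
\end{theorem}

\begin{proof}
We use induction on $m$, for all $g$ at once, and take the stalk of
\eqref{decomp} at $x$. Let $S'$ be a stratum with genera
$(h_1,\dots,h_r)$. Let $W\subset\prod U_{h_b}$ be the open set of tuples
whose product lies in $U_g$. The product map
$\nu:W\to\overline{S'}\cap U_g$ is finite. Topologically it is the
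quotient by the group which permutes factors of equal genus, and this
group acts freely. The orbits in $\nu^{-1}(x)$ correspond to the
partitions $\pi$ of $I$ into blocks of total genera $h_1,\dots,h_r$.
When there are several such partitions, the corresponding orbits are
further identified by $\nu$, and they give different branches of
$\overline{S'}$ at $x$. Intersection complexes are preserved by finite
birational direct images. So the stalk of
$\IC(\overline{S'};\LL^q_{S'})$ at $x$ is the sum, over these $\pi$, of
the stalks of $\IC(W;\nu^*\LL^q_{S'})$ at one point of each orbit.

The local system $\HH$ extends to the curves of compact type. On the
fiber $F$ it is constant, with value $\bigoplus H_i$. Since $\alpha$ is
proper with connected fibers, $\HH$ descends to a local system on $U_g$.
The same holds for each $U_{h_b}$. Hence the symplectic local system
$\nu^*\LL^q_{S'}$ extends to a local system $\LL$ on $W$, and
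$\IC(W;\nu^*\LL^q_{S'})=\LL\otimes\IC(W;\Q)$. At the point given by
$\pi$, the fiber of $\LL$ is obtained by substituting
$\bigoplus_{i\in B}H_i$ for the standard representation of the factor
$B$. By the K\"unneth formula the stalk of $\IC(W;\Q)$ there has class
$\prod P_B$. This proves \eqref{recursion}.

The partition with one block contributes $P_I$ to \eqref{recursion}, and
the partition into singletons contributes $M_I$. By induction every
other term is a universal polynomial of total degree at most
$2(|\pi|-1)+\sum_B2(|B|-1)=2m$. So $P_I+M_I$ is such a polynomial. By
(i), its terms of cohomological degree $\ge3m$ belong to $M_I$. By (ii),
the remaining terms of $M_I$ are obtained from these by reflection. The
reflection of a monomial $a^nt^c$, where $a^n$ has degree $n$ in the
$a_i$, is $a^nt^{3m-n-c}$. If $n+2c\ge3m$ and $n+c\le2m$, then
$0\le3m-n-c\le c$. So $M_I$ is a polynomial of total degree at most
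$2m$, and hence so is $P_I$.
\end{proof}

Recursions of this kind are familiar from Kazhdan--Lusztig theory
\cite{kazhdan:lusztig}. The first two cases are easy to solve by hand.
Write $A=\sum a_i$ and $E=\sum_{i<j}a_ia_j$. If $m=1$, then
$F_I=(1+a_0+t)(1+a_1+t)$, and
\begin{equation}
\label{one}
M_I=t(1+A+t),\qquad P_I=(1+a_0)(1+a_1)+t.
\end{equation}
If $m=2$, then $F_I=(1+A+3t)\prod(1+a_i+t)$, and
\begin{equation}
\label{two}
\begin{aligned}
M_I&=t^2\big(3+7t+3t^2+4A(1+t)+A^2+2E\big),\\
P_I&=(1+a_0)(1+a_1)(1+a_2)(1+A+3t)+t^2(3+A).
\end{aligned}
\end{equation}
In both cases the bound in (i) is attained. The next theorem says that
this is always so.

\begin{theorem}
\label{thm:top}
If $m\ge1$, then $H_0\otimes\dots\otimes H_m$ occurs in
$\calH^{3m-1}(\IC)_x$ with multiplicity $m!\,c_m$, where $m\,c_m$ is the
coefficient of $\omega^{m-1}$ in $e^{m\omega}(1-\omega/2)^{-m}$. In
particular, this multiplicity is positive.
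\end{theorem}

The first three multiplicities are $1$, $3$ and $21$. The rest of this
section is the proof of the theorem.

Let $p_I$ and $\mu_I$ be the homogeneous parts of total degree $2m$ of
$P_I$ and $M_I$. Then \eqref{recursion} gives
\begin{equation}
\label{leading}
f_I=\sum_\pi\mu_\pi\big((a_B)_{B\in\pi},t\big)\prod_{B\in\pi}p_B.
\end{equation}
Consider a monomial $a^nt^c$ with $n+c=2m$ and $m\ge1$. If it occurs in
$P_I$, then $c<m$ by (i). If it occurs in $M_I$, then so does its
reflection. The reflection has total degree $3m-c\le 2m$, so $c\ge m$.
Thus
\begin{equation}
\label{split}
\deg_tp_I<m,\qquad t^m\text{ divides }\mu_I.
\end{equation}
By induction, \eqref{leading} and \eqref{split} have at most one
solution with $p_I=\mu_I=1$ for $m=0$. It is therefore enough to exhibit
a solution.

\begin{notation}
Let $x_i$, $i\in I$, be commuting variables with $x_i^2=0$, and write
$x_J=\prod_{i\in J}x_i$. We work with the formal functions of $z$ which
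are $\Q[a_i,t]$-linear combinations of the $x_Je^{a_Jz}$,
$J\ne\emptyset$. They are nilpotent, so they can be substituted into
power series, and all sums below are finite. Put
$\phi(z)=\sum x_ie^{a_iz}$. For a sequence $\gamma=(\gamma_n)_{n\ge1}$
of symmetric polynomials in $n$ variables over $\Q[t]$, put
$$
\gamma[h](z)=\sum_{n\ge1}\frac1{n!}\,
\gamma_n(\partial_{z_1},\dots,\partial_{z_n})\,
h(z_1)\cdots h(z_n)\Big|_{z_1=\dots=z_n=z}.
$$
\end{notation}

The operators $h\mapsto\gamma[h]$ are exactly the series, without
constant term, whose homogeneous parts are polynomials in $h$ and its
derivatives over $\Q[t]$. The coefficient of $x_Je^{a_Jz}$ in
$\gamma[\phi]$ is $\gamma_{|J|}((a_i)_{i\in J})$. In this notation
\eqref{leading} reads $f[\phi]=\mu[p[\phi]]$.

Let
$$
V(w)=\tfrac12w^2e^{-tw},\qquad \Sigma(z,w)=\phi(z+w)-V(w).
$$
As functions of $w$, both $\Sigma$ and $e^{tw}\Sigma$ have a unique
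nilpotent critical point, which is found by iteration. Denote the
critical value of $\Sigma$ by $Q(z)$, and that of $e^{tw}\Sigma$ by
$\Phi(z)$. We have
$$
e^{tw}\Sigma=\sum_ix_ie^{a_iz}e^{(a_i+t)w}-\tfrac12w^2.
$$
The critical value of a function $u(w)-w^2/2$ is the sum over trees in
which a vertex of valence $n$ has weight $u^{(n)}(0)$ (see
\cite{manin}). Therefore $\Phi=f[\phi]$. The iteration also shows that
$Q=\tilde p[\phi]$ for a sequence $\tilde p$ which does not depend on
$I$, with $\tilde p_1=1$.

\begin{lemma}
\label{lem:p}
If $m\ge1$, then $\tilde p_I$ has degree $m-1$ in $t$, and its leading
coefficient is $m!\,c_m\,a_0\cdots a_m$.
\end{lemma}

\begin{proof}
We have $V'(w)=w(1-tw/2)e^{-tw}$. By Lagrange inversion the inverse
series of $V'$ is $\Psi(y)=\sum_{j\ge1}c_jt^{j-1}y^j$. The critical
point of $\Sigma$ satisfies
$$
w=\Psi\Big(\sum_ia_ix_ie^{a_iz}e^{a_iw}\Big).
$$
We claim that the coefficient of $x_Je^{a_Jz}$ in $w$ has degree $|J|-1$
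in $t$, with leading coefficient $|J|!\,c_{|J|}\prod_{i\in J}a_i$.

Assume this for smaller sets. In the argument of $\Psi$, the coefficient
which belongs to a subset $B\subseteq J$ is $a_i$ if $B=\{i\}$. If
$|B|\ge2$, it has degree at most $|B|-2$ in $t$. So a partition of $J$
into $j$ blocks contributes in degree at most
$j-1+\sum(|B|-1)=|J|-1$, with equality only when all blocks are
singletons. This proves the claim.

Since $w$ is a critical point, the coefficient of $x_0$ in $Q$ is
$e^{a_0z}e^{a_0w}$, evaluated at $x_0=0$. The lemma follows from the
claim for $J=I-\{0\}$, because the higher powers of $w$ contribute in
lower degree in $t$.
\end{proof}

\begin{lemma}
\label{lem:mu}
There is a sequence $\tilde\mu$, independent of $I$, such that
$\Phi=\tilde\mu[Q]$, $\tilde\mu_1=1$, and $t^{n-1}$ divides
$\tilde\mu_n$.
\end{lemma}

\begin{proof}
Let $w$ be the critical point of $e^{tw}\Sigma(z,w)$. Put
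$$
y=\phi'(z+w),\qquad w_0=\Psi(y),\qquad z_1=z+w-w_0.
$$
Then $\phi'(z_1+w_0)=y=V'(w_0)$, so $w_0$ is the critical point of
$\Sigma(z_1,\cdot)$. Hence
$$
Q(z_1)=\phi(z+w)-V(w_0),\qquad Q'(z_1)=y.
$$
The equation for $w$ is $we^{-tw}=y+t\phi(z+w)$. Since
$V'(w_0)+tV(w_0)=w_0e^{-tw_0}$, it can be written as
$$
tw\,e^{-tw}=tw_0\,e^{-tw_0}+t^2Q(z_1).
$$
Put $X=tQ'(z_1)$ and $Y=t^2Q(z_1)$. Then $tw_0=\sum c_jX^j$. The last
equation shows that $t(w-w_0)=Y\,u(X,Y)$ for a universal series
$u\in\Q[[X,Y]]$. Next,
$$
\Phi(z)=e^{tw}\big(Q(z_1)+V(w_0)-V(w)\big).
$$
Here $t^2(V(w_0)-V(w))$ is the product of $t(w-w_0)$ and a series in
$tw$ and $tw_0$ without constant term. So there is a universal series
$v\in\Q[[X,Y]]$ with constant term $1$ such that
$$
t\Phi(z)=tQ(z_1)\,v(X,Y),\qquad z_1=z+tQ(z_1)\,u(X,Y).
$$
Solve the second equation for $z_1$ by iteration, and substitute the
result into the first one. This expresses $t\Phi$ as a universal series
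in $tQ$ and its derivatives, with coefficients in $\Q[t]$ and linear
term $tQ$. This is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top}]
By the two lemmas, $\tilde p$ and $\tilde\mu$ satisfy \eqref{leading}
and \eqref{split}. So $p=\tilde p$. The terms of $P_I$ of cohomological
degree $3m-1$ and total degree $2m$ therefore add up to
$m!\,c_m\,a_0\cdots a_m\,t^{m-1}$. All other terms of that cohomological
degree have degree at most $m-1$ in the $a_i$. The irreducible
representation $H_0\otimes\dots\otimes H_m$ does not occur in them.
\end{proof}

\section{Main theorem}
\label{sec:main}

In this section we combine the results of Sections \ref{sec:strata} and
\ref{sec:local}.

\begin{theorem}
\label{thm:main}
Let $k\ge1$ and $m=\lfloor(k-1)/3\rfloor$.
\begin{enumerate}
\item For every partition $\lambda$,
$\dim IH^k(\Mtil_g;\V(\lambda))=O(g^m)$.
\item If $k\ge4$, $a\ge m+4$ and $a\equiv k\pmod2$, then
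$\dim IH^k(\Mtil_g;\HH^{\otimes a})\asymp g^m$.
\end{enumerate}
\end{theorem}

For the second part we need a criterion for a stratum to contribute. We
state it for an arbitrary $m$, since we shall use it again in the next
section. Denote by $P^j$ the representation $\calH^j(\IC)_x$ of $G$, and
also the local system on $\prod_{i\in I}\M_{g_i}$ which it determines.

\begin{lemma}
\label{lem:criterion}
Fix $m\ge1$ and $a,j,p\ge0$, and put $k=6m-j+p$. Suppose that $k+a$ is
even, and that
$$
H^p\Big(\prod_{i\in I}\M_{g_i};\ P^j\otimes
(H_0\oplus\dots\oplus H_m)^{\otimes a}\Big)\ne0
$$
whenever all $g_i$ are large. Then there is a $c>0$ such that
$\dim IH^k(\Mtil_g;\HH^{\otimes a})\ge c\,g^m$ for large $g$.
\end{lemma}

\begin{proof}
Let $\V=\HH^{\otimes a}$, and take $N$ large in terms of $k$, $m$ and
$a$. The number of $N$-large strata with $m+1$ pairwise distinct genera
is $\asymp g^m$. By Corollary \ref{cor:sum} it suffices to show that
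$IH^k_S(\V)\ne0$ for each such stratum $S$.

The set $S-S^\circ$ has codimension at least $N-2$ in $S$. So
$IH^k_S(\V)=IH^k_{S^\circ}(\V)$ by (A). For the same reason $S^\circ$
and $\prod\M_{g_i}$ have the same cohomology with symplectic
coefficients in degrees $\le k+1$.

We saw in the proof of Theorem \ref{thm:local} that $\V$ extends to a
local system on $U_g$. Hence $\IC(\Mtil_g;\V)=\IC\otimes\V$ over $U_g$.
Let $i$ be the inclusion of $S^\circ$. By Verdier duality
$\calH^q(i^!\IC)$ is dual, and therefore isomorphic, to $P^{6m-q}$. So
there is a spectral sequence
$$
E_2^{r,q}=H^r(S^\circ;P^{6m-q}\otimes\V)\Rightarrow
IH^{r+q}_{S^\circ}(\V).
$$
By Theorem \ref{thm:local}, each irreducible summand of $P^{6m-q}$ lies
in a tensor product of $n$ of the $H_i$, where $n\le2m$ and
$n\equiv q\pmod2$. Lemma \ref{lem:parity} and the K\"unneth formula show
that $E_2^{r,q}=0$ when $r+q=k\pm1$. Thus $E_2^{p,6m-j}$ survives, and
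it is non-zero by assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In (1) we may replace $\V(\lambda)$ by $\V=\HH^{\otimes a}$. By
\eqref{les},
$$
\dim IH^k(\Mtil_g;\V)\le\sum_S\dim IH^k_S(\V).
$$
By (A) only strata of codimension at most $k-1$ contribute. For these
\eqref{codim} gives $s\le m+1$, and it bounds $e$ and $l$ in terms of
$k$. The genera add up to $g-l$, so there are $O(g^m)$ such strata. By
Lemma \ref{lem:strata} each of them contributes a bounded amount.

For (2) write $k=3m+1+p$ with $p\in\{0,1,2\}$. We apply Lemma
\ref{lem:criterion} with $j=3m-1$. The number $b=a-m-1$ is at least $3$
and is congruent to $p$ modulo $2$. By Theorem \ref{thm:top}, $P^j$
contains the self-dual representation $W=H_0\otimes\dots\otimes H_m$.
Also $(H_0\oplus\dots\oplus H_m)^{\otimes a}$ contains
$W\otimes H_0^{\otimes b}$. So their tensor product contains
$H_0^{\otimes b}$.

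If $p$ is even, then $H_0^{\otimes b}$ contains the trivial
representation, and $H^p(\M_{g_0})\ne0$ by \eqref{stable}. If $p=1$,
then it contains $H_0^{\otimes3}$, and
$H^1(\M_{g_0};\HH^{\otimes3})\ne0$. In both cases the hypothesis of the
lemma holds.
\end{proof}

\section{Constant coefficients}
\label{sec:constant}

In this section we write $b_k(g)$ for the dimension of
$IH^k(\Mtil_g;\Q)$.

\begin{corollary}
\label{cor:constant}
Let $k\ge4$ be even. Put $m=1$ if $k\le6$, and
$m=\max(2,\lfloor k/6\rfloor)$ if $k\ge8$. Then there is a $c>0$ such
that $b_k(g)\ge c\,g^m$ for large $g$. In particular
$b_4(g)\asymp b_6(g)\asymp g$ and $b_8(g)\asymp g^2$.
\end{corollary}

\begin{proof}
Suppose that $P^j$ contains the trivial representation for an even $j$
with $6m-j\le k$. The powers of $\kappa_1$ are stably non-zero, so Lemma
\ref{lem:criterion} applies with $a=0$. For every $m$ the representation
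$P^0$ is trivial. For $m=1$ we may take $j=2$, since $P^2$ has class
$a_0a_1+t$ by \eqref{one}. For $m=2$ we may take $j=4$, since $P^4$ has
class $a_0a_1a_2A+3tE+3t^2$ by \eqref{two}. The upper bounds come from
Theorem \ref{thm:main}.
\end{proof}

In the first unstable degree one can be exact.

\begin{theorem}
\label{thm:four}
If $g$ is large, then $b_4(g)=\lceil g/2\rceil+1$.
\end{theorem}

\begin{proof}
By \eqref{codim} the boundary strata of codimension at most $3$ are the
following. The stratum $S_1$ with genera $(g-1,1)$ has codimension $2$.
The stratum $S_0$ with the single genus $g-1$ has codimension $3$. So do
the strata $S_h$ with genera $(h,g-h)$, where $2\le h\le g/2$.

Let $W$ be the union of $\M_g$ and of dense open subsets
$S'_h\subset S_h$, $0\le h\le g/2$. We take $S_1'$ to be the locus where
the curve of genus $g-1$ has no non-trivial automorphisms. We take the
other $S_h'$ so small that $W$ is open and the generic descriptions
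below hold. The complement of $W$ has codimension at least $4$. So by
(A) and (B), $IH^4(\Mtil_g)=IH^4(W)$ provided that the latter group is
pure. We compute the contribution of each stratum from the decomposition
theorem for $\alpha$.

The open stratum has $H^3(\M_g)=0$, and $H^4(\M_g)$ is pure of dimension
$2$.

The fiber over a point of $S_1'$ is the curve of genus $g-1$. (This is
the stratum whose link is described in \cite{kabanov}.) The summands
supported on $\overline{S_1}$ are symmetric about degree $2$, so the
only one is $\IC(\overline{S_1};\Q)[-2]$. Hence $\IC$ has stalks $\Q$
and $\HH$ in degrees $0$ and $1$. Dually, $i^!\IC$ has cohomology
sheaves $\HH$ and $\Q$ in degrees $3$ and $4$. The space $\M_{1,1}$ is
acyclic, and $H^p(\M_{g-1};\HH)=0$ for $p\le2$ by Section
\ref{sec:basic}. Thus $IH^3_{S_1'}=0$, and $IH^4_{S_1'}$ is pure of
dimension $1$.

For a stratum $S'$ of codimension $3$ we have $IH^3_{S'}=0$. The group
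$IH^4_{S'}$ is the space of monodromy invariants of the dual of
$\calH^2(\IC)$. In both cases below the fiber of $\alpha$ is
homeomorphic to a smooth projective surface, by a bijective morphism.
So $IH^4_{S'}$ is pure. The group $H^4$ of the fiber belongs to a
summand supported on $\overline{S'}$. By duality, one invariant line in
$H^2$ of the fiber also belongs to such a summand.

If $h\ge2$, then the fiber is the product of the two curves, where a
curve of genus $2$ is replaced by its hyperelliptic quotient. The space
of invariants in its $H^2$ has dimension $2$ if $h<g/2$. It has
dimension $1$ if $h=g/2$, since the monodromy then exchanges the
factors. So $IH^4_{S'_h}$ has dimension $1$ in the first case and $0$ in
the second.

Over a point $J(C)$ of $S_0'$ the fiber is the symmetric square of $C$.
Its $H^2$ is $\Lambda^2H^1(C)\oplus\Q$, where the invariants have
dimension $2$. One invariant line belongs to a summand supported on
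$\overline{S_0}$. Another belongs to $\IC(\overline{S_1};\Q)[-2]$,
because $S_0\subset\overline{S_1}$. So $IH^4_{S_0'}=0$.

All contributions in degree $3$ vanish, and all contributions in degree
$4$ are pure. By \eqref{les} and (B), the group $IH^4(W)$ is an iterated
extension of the latter. Hence it is pure, and its dimension is
$2+1+(\lceil g/2\rceil-2)$.
\end{proof}

\end{document}
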